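\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{problem*}{Problem 1.100B}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shears and cross-sections]{Shears and cross-sections of unknotted holomorphic disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hayden's theorem that each quasipositive slice knot is a component of a cross-section of an unknotted holomorphic disk in the four-ball. Our disk is cut from the image of a complex line under a composition of polynomial shears. The argument needs neither braid diagrams nor filling by holomorphic disks.
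\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \textbf{cross-section} of a smooth complex curve $\Sigma\subset\cc^2$ is a link $\Sigma\cap S^3_r$, where $S^3_r=\partial B^4_r$ is a round sphere about the origin that meets $\Sigma$ transversely. By theorems of Rudolph \cite{Rud83} and Boileau--Orevkov \cite{BO}, a link type occurs in this way exactly when it is \emph{quasipositive}, that is, the closure of a product of conjugates of positive braid generators. Kirby's list asks how far one cross-section of a curve constrains the others.

\begin{problem*}[\cite{Kir}]
Suppose that one cross-section of a smooth algebraic curve is an unlink. Must the cross-sections of smaller radius be unlinks too?
\end{problem*}

Hayden \cite{Hay} showed that they need not be. By a \textbf{holomorphic disk} in $B^4_r$ we mean a smooth, properly embedded complex disk that is transverse to $S^3_r$. We call it \textbf{unknotted} if it is isotopic through holomorphic disks to a flat one, the intersection of $B^4_r$ with a complex line through the origin. We omit the subscript when $r=1$.

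\begin{thmx}[Hayden]\label{thm:main}
If $K$ is a quasipositive slice knot, then some cross-section of an unknotted holomorphic disk in $B^4$ has a component isotopic to $K$. The disk may be taken to be a compact piece of a smooth algebraic curve.
\end{thmx}

The proof in \cite{Hay} starts from a braided ribbon disk for $K$ and adds a strand and a band at each ribbon singularity. A diagrammatic isotopy shows that the new braid closes to an unknot. Feller's realization lemma \cite{Fel} then supplies an algebraic curve with two prescribed cross-sections, and Eliashberg's method of filling by holomorphic disks \cite{Eli} shows that the resulting disk is unknotted.

We avoid these steps by working with curves whose unknottedness can be checked directly. A \textbf{shear} is a map of $\cc^2$ that has the form
\[
(z,w)\longmapsto (z,\,w+h(z)),\qquad h \text{ a polynomial},
\]
in some unitary coordinates. A \textbf{sheared line} is the image of a complex line through the origin under a finite composition of shears. It is a smooth algebraic curve, parametrized by a polynomial embedding of $\cc$.

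\begin{thmx}\label{thm:line}
Let $C\subset\cc^2$ be an algebraic curve such that $D=C\cap B^4$ is a holomorphic disk. Then there is a sheared line $\Sigma$, transverse to $S^3$, such that
\begin{enumerate}
\item[(a)] one component of $\Sigma\cap B^4$ is isotopic to $D$, and
\item[(b)] $\Sigma\cap B^4_R$ is an unknotted holomorphic disk for all large $R$.
\end{enumerate}
\end{thmx}

Theorem~\ref{thm:main} follows because a quasipositive slice knot bounds such a disk $D$, by results of Rudolph and Kronheimer--Mrowka on which \cite{Hay} also rests. Beyond calculus, the proof of Theorem~\ref{thm:line} quotes two textbook results: the uniformization theorem and Cartan's extension theorem.

The method is borrowed from several complex variables. Approximating a flow by shears is an idea of Andersén \cite{And} and Andersén--Lempert \cite{AL}; see \cite{For} for Hamiltonian flows. Shrinking a set and undoing the shrinking by automorphisms is a standard device of that theory \cite{AL,FR}, and automorphisms are used in \cite{BF,FGR} to make an embedded line approximate prescribed disks. Part (b) is a version for disks of the fact that a polynomially embedded line is unknotted at infinity \cite{Rud82,Neu}. Baader, Kutzschebauch, and Wold \cite{BKW} combined Rudolph's disks with Fatou--Bieberbach domains for the opposite purpose of producing knotted disks in $\cc^2$. Our contribution is to apply these ideas to Theorem~\ref{thm:main}, in a form simple enough that we can prove all we need of them from scratch.

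We sketch the idea in \S\ref{sec:idea}. In \S\ref{sec:proof} we establish two lemmas about shears and then prove both theorems.

\begin{rem*}
Hayden's construction gives information that ours does not: it produces explicit braids, and the remaining components of his cross-section are unknots. We do not treat the further results of \cite{Hay} on Seifert genus and Lagrangian disks.
\end{rem*}

\section{The dynamical construction}\label{sec:idea}

The following picture motivates the proof but is not used in it. Consider the flow $(z,w)\mapsto(e^sz,e^{-s}w)$ of the Hamiltonian $zw$. It preserves the $z$-axis and expands a tiny disk in that axis into a large one.

Any holomorphic disk $D$ as in Theorem~\ref{thm:line}, however knotted, can play the role of the axis. A suitable multiple of its defining polynomial generates a flow that expands a tiny piece of $D$ over all of $D$. The tiny piece is the graph of a power series. Truncate the series, and replace the flow by a numerical approximation whose steps are shears. The graph of the truncated series is then carried to a sheared line that passes as close to all of $D$ as we please. On the other hand, a shear does not change how a sheared line looks in a very large ball, so there it is unknotted.

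\section{Shears and algebraic curves}\label{sec:proof}

\subsection{Shears and Hamiltonian flows}

If $\ell\neq0$ is a linear form, $v\in\ker\ell$, and $h$ is a polynomial, then $x\mapsto x+h(\ell(x))\,v$ is a shear, as one sees by taking $\ker\ell$ to be the $w$-axis. The \textbf{Hamiltonian vector field} of a holomorphic function $H$ is
\[
X_H=(\partial H/\partial w,\,-\partial H/\partial z).
\]
We write $\phi_s$, with $s$ real, for its local flow.

\begin{lemma}[cf.~\cite{And,For}]\label{lem:flow}
Let $H$ be holomorphic on an open ball $U\subset \cc^2$, let $T>0$, and suppose that $\phi_T$ is defined on a compact set $N\subset U$. Then $\phi_T|_N$ is a uniform limit of compositions of shears.
\end{lemma}

\begin{proof}
The Taylor polynomials of $H$ converge to $H$ locally uniformly on $U$, along with their derivatives. Flows depend continuously on vector fields, so we may assume that $H$ is a polynomial.

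By the Vandermonde determinant, the powers $(z+\lambda w)^d$ with $\lambda=0,\dots,d$ span the homogeneous polynomials of degree $d$. Hence $H$ is a finite sum of polynomials $H_j=h_j(z+\lambda_jw)$. For each $j$ and $s$, the map
\[
x\longmapsto x+sX_{H_j}(x)=x+s\,h_j'(z+\lambda_jw)\,(\lambda_j,-1),\qquad x=(z,w),
\]
is a shear. The composition $S_s$ of these shears is polynomial in $(s,x)$ and satisfies $S_s(x)=x+sX_H(x)+O(s^2)$.

The convergence of Euler's method now gives $(S_{T/n})^n\to\phi_T$ on $N$. In detail, fix a closed ball $Q$ containing the $1$-neighborhood of $\phi_{[0,T]}(N)$. There is a constant $M$ such that, for all small $s>0$ and all $x,y\in Q$,
\[
|S_s(x)-\phi_s(y)|\le(1+Ms)\,|x-y|+Ms^2 .
\]
Take $s=T/n$ with $n$ so large that $se^{MT}<1$. For $x\in N$, induction on $k\le n$ shows that
\[
|(S_s)^k(x)-\phi_{ks}(x)|\le s\big((1+Ms)^k-1\big)\le se^{MT},
\]
and in particular that the iterates stay in $Q$. Put $k=n$ and let $n\to\infty$.
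\end{proof}

\subsection{Sheared lines in large balls}

The next lemma replaces filling by holomorphic disks.

\begin{lemma}\label{lem:unknot}
If $\Sigma$ is a sheared line, then $\Sigma\cap B^4_R$ is an unknotted holomorphic disk for all large $R$.
\end{lemma}

\begin{proof}
We induct on the number of shears, the case of no shears being trivial. Assume the claim for $\Sigma$, and let $\Sigma'$ be the image of $\Sigma$ under a shear. Choose unitary coordinates in which the shear is $(z,w)\mapsto(z,w+h(z))$, and parametrize $\Sigma$ by a polynomial embedding $t\mapsto(p(t),q(t))$. If $p$ is constant then $\Sigma'=\Sigma$, so assume it is not. For $(a,b)\in\rr^2$, put
\[
F_{a,b}=(p,\ aq+b\,h\circ p)\colon\cc\to\cc^2 .
\]
Then $F_{1,0}$ parametrizes $\Sigma$ and $F_{1,1}$ parametrizes $\Sigma'$. For $a\neq0$ the map $F_{a,b}$ is an embedding, since it is $F_{1,0}$ followed by the automorphism $(z,w)\mapsto(z,aw+bh(z))$. All the preimages $F_{a,b}^{-1}(B^4_R)$ lie in the compact set $\{|p|\le R\}$. Therefore
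\[
\Omega_R=\{(a,b): F_{a,b}\text{ is transverse to }S^3_R\}
\]
is open in $\rr^2$.

If $k$ is a nonconstant polynomial, then $tk'(t)/k(t)\to\deg k$ as $t\to\infty$, so $|k|^2$ has positive radial derivative for large $|t|$. Hence there is a $\tau$ such that, for all $a\in[0,1]$, the functions
\[
|F_{a,0}|^2=|p|^2+a^2|q|^2\qquad\text{and}\qquad |F_{a,a}|^2=|p|^2+a^2|q+h\circ p|^2
\]
have positive radial derivative on $\{|t|\ge\tau\}$. Suppose $R^2$ exceeds all their values on $\{|t|\le\tau\}$. Then $\Omega_R$ contains the segments joining $(0,0)$ to $(1,0)$ and to $(1,1)$. Since $\Omega_R$ is open, we can cut the corner at $(0,0)$ to obtain a smooth path in $\Omega_R\cap\{a>0\}$ from $(1,0)$ to $(1,1)$. Along this path the complex curves $F_{a,b}(\cc)\cap B^4_R$ are embedded and transverse to $S^3_R$, so they form an isotopy from $\Sigma\cap B^4_R$ to $\Sigma'\cap B^4_R$.
\end{proof}

\subsection{Construction of the curves}

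We use Cartan's extension theorem in the following form \cite[Chapter VIII, \S A]{GR}: \emph{a holomorphic function on a closed complex submanifold of an open ball extends holomorphically to the ball.} Let $\Delta_\rho=\{t\in\cc:|t|<\rho\}$.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Part (b) holds for every sheared line by Lemma~\ref{lem:unknot}, so we need only arrange (a) and transversality.

Write $C=\{P=0\}$ with $P$ square-free. If $U$ is an open ball slightly larger than $B^4$, then $dP\neq0$ on $C\cap U$, and $C\cap U$ is $D$ with an open collar attached. This Riemann surface is simply connected and carries a nonconstant bounded holomorphic function, so uniformization gives a biholomorphism $f\colon\Delta_1\to C\cap U$. Fix $\rho<\rho'<1$ with $D\subset f(\Delta_\rho)$. After exchanging $z$ and $w$ if necessary, $C$ is given near $f(0)=(z_0,w_0)$ by an equation $w=g(z)$, where $g$ is a convergent power series in $z-z_0$.

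We first find a flow that expands the disk. The field $X_P$ is tangent to $C\cap U$ and nowhere zero on it, so there is a holomorphic function $G$ on $C\cap U$ with
\[
tf'(t)=G(f(t))\,X_P(f(t)).
\]
Extend $G$ holomorphically to $U$ and set $H=GP$. Since $X_H=GX_P+PX_G$ and $P$ vanishes on $C$, we have $X_H(f(t))=tf'(t)$. Thus $s\mapsto f(e^st)$ is a trajectory of $X_H$, and
\begin{equation}\label{eq:expand}
f(t)=\phi_T\big(f(e^{-T}t)\big)\qquad\text{for all } t\in\Delta_1 \text{ and } T>0 .
\end{equation}

Next we approximate $f$. Fix $T$ so large that, for $|t|\le\rho'$,
\[
f(e^{-T}t)=\big(u(t),\,g(u(t))\big),
\]
with $u$ taking values in a compact subset of the disk of convergence of $g$. The domain of $\phi_T$ is open, so it contains a compact neighborhood $N$ of $f(e^{-T}\overline{\Delta}_{\rho'})$. By Lemma~\ref{lem:flow}, there are compositions of shears $\Phi_n$ converging uniformly to $\phi_T$ on $N$. Let $g_n$ be the $n$th partial sum of $g$. By \eqref{eq:expand}, the holomorphic maps
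\[
f_n(t)=\Phi_n\big(u(t),\,g_n(u(t))\big)
\]
converge to $f$ uniformly on $\overline{\Delta}_{\rho'}$, hence in $C^1$ on $\overline{\Delta}_\rho$. The image of $f_n$ lies in the sheared line
\[
\Sigma_n=\Phi_n\big(\{w=g_n(z)\}\big).
\]
Dilations carry sheared lines to sheared lines. So, by Sard's theorem, we may rescale $f_n$ and $\Sigma_n$ by factors tending to $1$ and assume that each $\Sigma_n$ is transverse to $S^3$.

Finally, take $n$ so large that every map $(1-s)f+sf_n$ with $s\in[0,1]$ embeds $\overline{\Delta}_\rho$, is transverse to $S^3$ there, and sends $\partial\Delta_\rho$ outside $B^4$. These maps give an isotopy from $D$ to the compact disk $D'=f_n(\Delta_\rho)\cap B^4$. The set $f_n(\Delta_\rho)$ is open in $\Sigma_n$ by the open mapping theorem. Hence $D'$ is both open and closed in $\Sigma_n\cap B^4$, so it is a component. Take $\Sigma=\Sigma_n$.
\end{proof}

To pass from knots to disks, we recall two classical results.
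\begin{itemize}
\item (Rudolph \cite{Rud83}; see \cite[\S2]{Rud93}.) Each quasipositive link is isotopic to $C\cap S^3$ for some algebraic curve $C$ that is transverse to $S^3$ and nonsingular in $B^4$.
\item (Kronheimer--Mrowka \cite{KM}; see \cite[\S3]{Rud93}.) For such a curve, $C\cap B^4$ has the largest Euler characteristic among smooth, compact, oriented surfaces in $B^4$ with boundary $C\cap S^3$ and no closed components.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $C$ as above for the knot $K$, and let $D=C\cap B^4$. This surface has connected boundary and no closed components, and $\chi(D)\ge1$ because $K$ is slice. So $D$ is a disk. Let $\Sigma$ be the curve given by Theorem~\ref{thm:line}. Then $\Sigma\cap S^3$ has a component isotopic to $K$, and $\Sigma\cap B^4_R$ is an unknotted holomorphic disk for some $R>1$. Rescaling by $1/R$ completes the proof.
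\end{proof}

\begin{example}
The mirror of $8_{20}$ is a nontrivial quasipositive slice knot. For the corresponding smooth algebraic curve $\Sigma$, the link $\Sigma\cap S^3$ has a knotted component, while $\Sigma\cap S^3_R$ is an unknot for every large $R$. This recovers the negative answer to Problem 1.100B.
\end{example}

\begin{remark}
The two classical results serve only to show that $K$ bounds a holomorphic disk, and any proof of Theorem~\ref{thm:main} must yield this fact. Indeed, by the maximum principle, a holomorphic disk that is transverse to a smaller sphere meets the smaller ball in a union of disks.
\end{remark}

\end{document}
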